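\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\cHom}{R\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
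\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kb}{\mathcal{B}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kd}{\mathcal{D}}
\newcommand{\ke}{\mathcal{E}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kn}{\mathcal{N}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\kr}{\mathcal{R}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\kt}{\mathcal{T}}
\newcommand{\ku}{\mathcal{U}}
\newcommand{\kv}{\mathcal{V}}
\newcommand{\kw}{\mathcal{W}}
\newcommand{\ky}{\mathcal{Y}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Sb}{\overline{\Sigma}}

\title{The derived category of a Fano eightfold of K3 type}
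\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flapan, Macr\`i, O'Grady and Sacc\`a found a family of Fano eightfolds of index three inside hyperk\"ahler varieties of $K3^{[8]}$-type, and conjectured a semiorthogonal decomposition of their derived categories. We prove the conjecture for the general member of the family. The components are three line bundles, three copies of a K3 category, and the derived category of a hyperk\"ahler fourfold. Both this fourfold and the ambient variety are moduli spaces of objects in the K3 category. This lifts Zuliani's computation of the Hodge numbers to the derived category. For every member of the family we deduce the rational Hodge structure of the eightfold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derived category of a smooth cubic fourfold is generated by three line bundles and a K3 category, and the hyperk\"ahler varieties of lines and of twisted cubics are moduli spaces of objects in the latter. Flapan, Macr\`i, O'Grady and Sacc\`a showed that the cubic is the first term of an infinite series \cite{FMOS1,FMOS2}. A variety of $K3^{[4n]}$-type with a polarization of square two and divisibility two carries an antisymplectic involution, and one of the two components of the fixed locus is a Fano manifold of dimension $4n$ and index three.

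This paper is about the second term. Throughout, $(X,\lambda)$ is a polarized variety of $K3^{[8]}$-type with $\lambda$ of square two and divisibility two, $F\subset X$ is the Fano eightfold, and $\ko(1)$ is the restriction of $\lambda$ to $F$. The pairs $(X,\lambda)$ have an irreducible moduli space of dimension twenty. Zuliani \cite{Zul} constructed a semistable degeneration of $F$ and used it to compute the Hodge numbers. We use the same degeneration to compute the bounded derived category $\D(F)$.

\subsection{Motivations}

\subsubsection{A conjectural decomposition}
By \cite[Corollary 1.4]{Zul}, $F$ has no odd cohomology, $b_2(F)=1$, and the nonzero Hodge numbers in degrees $4$, $6$ and $8$ are
\begin{equation}\label{eq_hodge}
(1,22,1),\qquad (1,22,1),\qquad (1,22,253,22,1).
\end{equation}
These numbers are the evidence for the following statement.

\begin{conj}[{Flapan--Macr\`i--O'Grady--Sacc\`a, see \cite[Conjecture 1.6]{Zul}}]\label{conj}
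There is a semiorthogonal decomposition
\[
\D(F)=\langle \D(K),\kd,\kd,\kd,\ko,\ko(1),\ko(2)\rangle,
\]
where $\kd$ is a K3 category, $X$ is a moduli space of stable objects in $\kd$, and $K$ is the hyperk\"ahler fourfold strange dual to $X$.
\end{conj}

Strange duality means that $K$ is obtained from $X$ by exchanging the Mukai vector and the polarization. By a K3 category we mean an admissible subcategory with Serre functor $[2]$ and with the Hochschild homology and cohomology of a K3 surface.

\subsubsection{Earlier work}
The central fibre of Zuliani's degeneration has a component $\Sigma$ which is a flip of the blowup of $\PP^8$ in a K3 surface $S$ of genus eight. Aravena \cite{Arv} studied this flip and, using \cite{BFR}, decomposed $\D(\Sigma)$ into exceptional objects and copies of $\D(S)$ and $\D(S^{[2]})$. The category $\D(\Sigma)$ is too large to deform to $\D(F)$: one must first remove two copies of the derived category of a cubic fourfold. The idea of approaching Conjecture~\ref{conj} through Kuznetsov's simultaneous categorical resolutions \cite{Kuz22} is proposed in \cite[\S1.3]{Zul}. K3 categories associated with general varieties of $K3^{[n]}$-type were constructed in a different way by Markman and Mehrotra \cite{MM}.

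\subsection{Results}

\begin{thm}\label{thm_main}
For $(X,\lambda)$ in a dense Zariski open subset of the moduli space the following holds.
\begin{enumerate}
\item There is a semiorthogonal decomposition
\[
\D(F)=\langle \D(K),\ \kd,\ko,\ \kd(1),\ko(1),\ \kd(2),\ko(2)\rangle,
\]
where $\kd$ is a K3 category and $K$ is a fourfold of $K3^{[2]}$-type with a polarization of square $14$ and divisibility two.
\item The varieties $X$ and $K$ are open subspaces of the moduli space of simple objects of $\kd$. They parametrize objects of classes $\bv$ and $\bw$, with $\bv^2=14$, $\bw^2=2$ and $(\bv,\bw)=0$. Up to sign, the polarization of $X$ is the determinant class of $\bw$, and that of $K$ is the determinant class of $\bv$.
\item If $(X,\lambda)$ is very general, there is a Bridgeland stability condition $\sigma$ on $\kd$ such that $X=M_\sigma(\bv)$ and $K=M_\sigma(\bw)$.
\end{enumerate}
\end{thm}

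Mutating $\kd(1)$ and $\kd(2)$ to the left of the line bundles gives the order of Conjecture~\ref{conj}. The cohomological consequences hold with no genericity assumption.

\begin{cor}\label{cor_hodge}
Let $(X,\lambda)$ be arbitrary and put $\mathfrak t=H^2(X,\QQ)_{\rm prim}$. Algebraic correspondences induce isomorphisms of Hodge structures
\begin{gather*}
H^4(F,\QQ)\simeq \mathfrak t(-1)\oplus\QQ(-2)^{2},\qquad
H^6(F,\QQ)\simeq \mathfrak t(-2)\oplus\QQ(-3)^{2},\\
H^8(F,\QQ)\simeq (\Sym^2\mathfrak t)(-2)\oplus\mathfrak t(-3)^{2}\oplus\QQ(-4)^{2}.
\end{gather*}
The Hodge conjecture holds for $F$ in every degree other than eight. It holds in degree eight if all Hodge endomorphisms of the transcendental lattice of $X$ are scalars.
\end{cor}

\begin{proof}[Sketch of the proof of Theorem~\ref{thm_main}]
The variety $\Sigma$ parametrizes objects of $\D(S)$. In Section~\ref{sec_flip} we show that the universal family embeds $\D(S)$ in $\D(\Sigma)$, and we decompose $\D(\Sigma)$ using twists of the image, in the spirit of the work of Tevelev and Torres on curves \cite{TT}. In Section~\ref{sec_contr} a sequence of mutations gathers eight of the fifteen components into two copies of the derived category of a cubic fourfold. The other seven decompose the categorical limit of $\D(F)$. In Section~\ref{sec_family} we deform this decomposition, and construct $X$ and $K$ as moduli spaces.

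At this point the first component is only known to be a noncommutative deformation of $\D(S^{[2]})$. In Section~\ref{sec_hk} we correct the equivalence given by the flip by an explicit autoequivalence, and prove that the corrected kernel deforms along the family of the fourfolds $K$. As in \cite{AT}, the obstructions are killed by Hodge theory. Section~\ref{sec_end} concludes the proof.
\end{proof}

\subsection{Open questions}
Theorem~\ref{thm_main} falls short of Conjecture~\ref{conj} for special $(X,\lambda)$. Our open subset is not explicit, and we do not know whether it is the whole moduli space. The stability condition is constructed only at very general points. It would also be interesting to decompose the derived categories of the Fano manifolds of dimension $4n\geq 12$.

\subsection{Conventions}
All functors are derived, and generation is understood up to direct summands. For a moduli space of objects of class $\bu$ on a K3 surface, $\vartheta\colon \bu^\perp\to H^2$ is the Mukai isomorphism. The Mukai and Beauville--Bogomolov forms are both written $(-,-)$.

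\section{The universal family and the flip}\label{sec_flip}

In this section we recall the construction of $\Sigma$ and follow the universal family through it. The outcome is the decomposition of Proposition~\ref{prop_first}.

\subsection{Wall crossing}
Fix a very general polarized K3 surface $(S,H)$ of genus eight. The Mukai vectors
\[
\bv=(0,H,-7),\qquad \bw=(2,-H,3),\qquad \ba=(2,-H,4)
\]
are pairwise orthogonal, of squares $14$, $2$ and $-2$. Their orthogonal complement is $T=H^2(S,\QQ)_{\rm prim}$, which has dimension $21$ and Hodge group $\mathrm{SO}(T)$. Let $A$ be the stable spherical bundle of class $\ba$, and put $\Psi=\cHom(-,\ko_S(-H))[1]$.

Let $M=M_\sigma(\bv)$ be the last birational model of the Beauville--Mukai system. The functor $\Psi$ induces an involution of $M$, and the class $\lambda=\vartheta(\bw)$ defines a divisorial contraction $M\to\overline M$ with exceptional divisor $\Delta$. On $\Sigma_1=\Bl_S\PP^8$ let $h$ be the hyperplane class and $e\colon E\to\Sigma_1$ the exceptional divisor, with projection $\pi\colon E\to S$.

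\begin{prop}[{\cite[\S\S3.4, 5]{FMOS1}, \cite{Arv}, \cite[\S2 and Theorem 3.2]{Zul}}]\label{prop_geom}
\leavevmode
\begin{enumerate}
\item The space $\PP^8=\PP\Ext^1(\ko_S,\ko_S(-H)[1])$ parametrizes $\Psi$-invariant objects of class $\bv$. Two Mukai flops of the ambient moduli space transform it first into $\Sigma_1$ and then into a component $\Sigma$ of the fixed locus in $M$. They replace the extensions $I_\xi\to\ke\to\Psi(I_\xi)$ by extensions in the opposite order, where $\xi\subset S$ has length one and two respectively.
\item The map $\Sigma_1\dashrightarrow\Sigma$ is a standard flip. It replaces the $\PP^1$-bundle of secant lines to $S$ by a $\PP^2$-bundle $\rho\colon P\to S^{[2]}$. The nef cone of $\Sigma$ is spanned by $\ell=2h-E$ and $\lambda=5h-3E$.
\item The divisor $\Delta$ is the locus where $\RHom(A,\ke)\neq0$. The image $\Sb\subset\overline M$ of $\Sigma$ is normal. It is singular along a smooth cubic fourfold $Y$, where it is locally the product of $\CC^4$ and the cone over a smooth quadric threefold. We have $\Sigma=\Bl_Y\Sb$, with exceptional divisor $Q=(\Sigma\cap\Delta)_{\rm red}$.
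\item The points $y\in Y$ parametrize objects $B_y$ with $\RHom(B_y,A)=\CC^4[-1]$. The fibre $Q_y$ is a Lagrangian Grassmannian of planes $W\subset\Ext^1(B_y,A)$, and $W$ corresponds to the extension $A\otimes W^\vee\to\ke\to B_y$.
\end{enumerate}
\end{prop}

\subsection{The universal family}
Let $\alpha\colon\widetilde\Sigma\to\Sigma_1$ and $\beta\colon\widetilde\Sigma\to\Sigma$ be the common blowup, $N$ its exceptional divisor, and $\Phi=\beta_*\alpha^*$. The \emph{degree} of a divisor class $C$ is its degree on the lines in the fibres of $\rho$. This is minus its degree on the secant lines, and $\alpha^*C=\beta^*C+\deg(C)N$. Since $P$ has codimension two, $\Phi(\ko(C))=\ko(C)$ if $\deg(C)\in\{0,1\}$. This applies to
\[
L_{2k}=\ko(k\ell),\qquad L_{2k+1}=\ko(k\ell+h-E),
\]
which have degrees $0$ and $1$. Moreover $\Phi$ commutes with the twist by $\ell$.

Across each flop the universal family changes, on the common blowup, by the elementary modification along the destabilizing quotient; see \cite{AB}. The fixed locus meets the smooth invariant centres of the blowups in smooth schemes, so this description restricts to $\Sigma_1$ and $\widetilde\Sigma$. On $\PP^8\times S$ the family is an extension of $\ko$ by $\ko(h)\boxtimes\ko_S(-H)[1]$. Over $p\in S$ its destabilizing quotient $\Psi(I_p)$ is an extension of $\ko_p$ by $\ko_S(-H)[1]$. Hence the family $\ke_1$ on $\Sigma_1\times S$ sits in a triangle
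\begin{equation}\label{eq_E1}
L_1\boxtimes\ko_S(-H)[1]\to\ke_1\to I_\Gamma,
\end{equation}
where $\Gamma\simeq E$ is the graph of $\pi$. In particular, for $s\in S$ and away from $\pi^{-1}(s)$, the restriction of $\ke_1$ to $\Sigma_1\times\{s\}$ has cohomology sheaves $L_1$ and $\ko$, in degrees $-1$ and $0$.

\begin{lem}\label{lem_univ}
The complex $\ke=(\Phi\boxtimes\mathrm{id})(\ke_1)$ is a universal family on $\Sigma\times S$. Its restriction to $P\times S$ is an extension of the universal ideal, twisted by a line bundle of degree $0$, by its $\Psi$-dual, twisted by a line bundle of degree $1$. Moreover
\[
\ke^\vee\simeq\ke\otimes(L_1^{-1}\boxtimes\ko_S(H))[-1].
\]
\end{lem}

\begin{proof}
On the secant line of $\xi$ the family $\ke_1$ is a twist of the universal extension,
\[
\ko(m+1)\boxtimes I_\xi\to\ke_1\to\ko(m)\boxtimes\Psi(I_\xi).
\]
Restricting to a point $s\notin\xi$ gives $m=-1$. On a fibre $\PP^1\times\PP^2$ of $N\to S^{[2]}$ we have $\ko(-N)=\ko(1,1)$. So the elementary modification of $\alpha^*\ke_1$ restricts there to an extension of $\ko\boxtimes I_\xi$ by $\ko(0,1)\boxtimes\Psi(I_\xi)$. It is constant on the fibres of $\beta$, hence it descends to a universal family on $\Sigma$. It differs from $\alpha^*\ke_1$ by an object of degree $-1$ on these fibres, which $\beta_*$ kills. This proves the first two claims.

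The objects $\ke_z$ are stable and $\Psi$-invariant, so the last formula holds with some line bundle in place of $L_1^{-1}$. Comparing cohomology sheaves on $\Sigma\times\{s\}$ outside a subset of codimension two identifies this line bundle.
\end{proof}

Define $\sH_0\colon\D(S)\to\D(\Sigma)$ by $\sH_0(G)=\mathrm{pr}_{\Sigma*}(\ke\otimes G(H))[-1]$, and let $\kh_0$ be its essential image. By the lemma its kernel is the dual of a universal family, so the fibre of $\sH_0(G)$ at $z$ is $\RHom(\ke_z,G)$. The lemma and Grothendieck duality also give
\begin{equation}\label{eq_dual0}
\kh_0^\vee=\kh_0\otimes L_1^{-1}.
\end{equation}
From \eqref{eq_E1} we get a triangle
\begin{equation}\label{eq_H0}
\RG(G)\otimes L_1\to\sH_0(G)\to
\Phi\,\mathrm{Cone}\big(\RG(G(H))\otimes\ko\to e_*\pi^*G(H)\big)[-2],
\end{equation}
and therefore
\begin{equation}\label{eq_c1}
c_1(\sH_0(G))=\chi(G)(h-E)+\mathrm{rk}(G)E.
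\end{equation}

\subsection{A decomposition of $\D(\Sigma)$}
Put $\kc_k=\Phi(e_*\pi^*\D(S)\otimes\ko(-kE))$. Let $\cK\subset\D(\Sigma)$ be the pushforward from $P$ of $\rho^*\D(S^{[2]})\otimes\ko_\rho(-1)$. By \cite[Theorem A]{BFR}, $\Phi$ is fully faithful, $\cK\simeq\D(S^{[2]})$, and $\D(\Sigma)=\langle\cK,\Phi\D(\Sigma_1)\rangle$.

\begin{prop}\label{prop_first}
The functor $\sH_0$ is fully faithful, and
\begin{equation}\label{eq_first}
\D(\Sigma)=\langle\cK,\kc_{-1},L_{-1},\kw_0,\kw_1,\kw_2,\kw_3\rangle,
\end{equation}
where for every integer $k$
\[
\kw_k=\langle L_{2k},\kc_k,L_{2k+1}\rangle=\langle L_{2k+1},\kh_0(k\ell),L_{2k}\rangle .
\]
\end{prop}

\begin{proof}
We can work on $\Sigma_1$. As $\pi$ is a $\PP^5$-bundle, the following complexes vanish:
\begin{itemize}
\item $\RG(\ko(-ah+bE))$, for $1\leq a\leq8$ and $0\leq b\leq5$;
\item $\RHom(\ko(ah-bE),\kc_k)$, for $1\leq b-k\leq5$;
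\item $\RHom(\kc_k,\ko(ah-bE))$, for $0\leq k-b\leq4$;
\item $\RHom(\kc_k,\kc_{k'})$, for $1\leq k-k'\leq4$.
\end{itemize}
Since $L_a=\ko(ah-\lceil a/2\rceil E)$, the sequence \eqref{eq_first} is semiorthogonal for the first description of $\kw_k$. Modulo $\kc_0,\dots,\kc_3$ the bundles $L_{-1},\dots,L_7$ agree with $\ko(-h),\dots,\ko(7h)$. So the sequence is full by Orlov's blowup formula.

The third term of \eqref{eq_H0} is, up to shift, the left mutation through $L_0$ of an object of $\kc_0$. Also $\RG(L_1)=\RG(\PP^8,I_S(1))=0$. Hence $\RHom(L_0,\kh_0)=0$, and then $\RHom(\kh_0,L_1)=0$ by \eqref{eq_dual0}. Thus \eqref{eq_H0} exhibits $\sH_0(G)$ as the right mutation of its third term through $L_1$. This gives full faithfulness and the second description of $\kw_0$. The other $\kw_k$ are twists of $\kw_0$.
\end{proof}

\section{Mutations along the contracted divisor}\label{sec_contr}

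In this section we decompose Kuznetsov's categorical resolution of $\Sb$. Let $j\colon Q\to\Sigma$ be the inclusion and $q\colon Q\to Y$ the projection. On a quadric $Q_y$ we have $\ko(Q)=\ko(-1)$ and $\D(Q_y)=\langle\ko(-2),\ko(-1),\ks,\ko\rangle$, where $\ks$ is the tautological subbundle. The bundles $\ks$, $\ks(-1)$ and $\ks(-2)$ are acyclic. By \cite[\S4]{Kuz08} the functor $j_*q^*$ is fully faithful and
\begin{equation}\label{eq_kuz}
\D(\Sigma)=\langle\ky_2,\ky_1,\kt_0\rangle,\qquad \ky_m=j_*q^*\D(Y)\otimes\ko(mQ),
\end{equation}
where $\kt_0$ consists of the objects whose restriction to every $Q_y$ lies in $\langle\ks,\ko\rangle$.

We write $C(i,m)=C\otimes\ko(i\lambda+mQ)$ and put
\[
\sH(G)=\sH_0(G)(0,-1),\qquad \kh=\kh_0(0,-1),\qquad \kb=\langle\kh,\ko\rangle .
\]

\begin{thm}\label{thm_central}
There is a semiorthogonal decomposition
\[
\kt_0=\langle\kr_0,\ \kh,\ko,\ \kh(1,0),\ko(1,0),\ \kh(2,0),\ko(2,0)\rangle .
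\]
The category $\kr_0$ is obtained from $\cK$ by mutations through subcategories generated by objects of $\kh$, of $\kh(-1,2)$ and of $\ky_1$, and by line bundles. In particular $\kr_0\simeq\D(S^{[2]})$.
\end{thm}

\subsection{Restriction to $Q$}

\begin{lem}\label{lem_restr}
The class of $Q$ is $3h-2E$. There are a bundle $\ks$ on $Q$, tautological on the fibres of $q$, and a functor $\sH_Y\colon\D(S)\to\D(Y)$, with triangles
\begin{equation}\label{eq_restr}
q^*\sH_Y(G)\to\sH(G)|_Q\to\RHom(A,G)\otimes\ks .
\end{equation}
Moreover $\sH(A)\simeq j_*\ks[-2]$. In particular $\kh\subset\kt_0$.
\end{lem}

\begin{proof}
The fibres of $\sH(A)$ vanish outside $Q$. On $Q$ they have dimension two in degrees $1$ and $2$, and vanish in other degrees. So near $Q$ this complex is given by a $2\times2$ matrix vanishing on $Q$, whose determinant has divisor $dQ$ with $d\geq2$. By \eqref{eq_c1}, $dQ\sim 6h-4E$. Hence $d=2$, and the matrix is an equation of $Q$ times an invertible matrix. Thus $\sH(A)[2]$ is the pushforward of a rank two bundle $\ks$ on $Q$.

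The extensions of Proposition~\ref{prop_geom}(4) are given by evaluation maps, so they form a family over $Q$. We obtain a map $\sH(G)|_Q\to\RHom(A,G)\otimes\ks$. On $Q_y$ the family is a twist of the universal extension. So for some $m$ the bundle $\ks|_{Q_y}$ is the tautological bundle twisted by $\ko(m)$, and the cocone of the map is $\RHom(B_y,G)\otimes\ko(m)$. Take $G$ of class $\bv$. Then $\chi(A,G)=0$ and $\chi(B_y,G)=-14$, while $c_1(\sH(G))=-7(h-E)+14Q=7\lambda$ is trivial on $Q_y$. Hence $m=0$, and the cocone is a pullback from $Y$.
\end{proof}

We now have $\ko(\ell)=\ko(1,-1)$, $L_1=\ko(-1,2)$ and
\begin{equation}\label{eq_table}
\omega_\Sigma=\ko(-3,2),\quad \kh^\vee=\kh(1,0),\quad
\kw_k=\langle\ko(k-1,2-k),\kh(k,1-k),\ko(k,-k)\rangle .
\end{equation}
Let $\ka\subset\D(Y)$ be generated by the image of $\sH_Y$, and put $\ka_Q=j_*q^*\ka$.

\begin{lem}\label{lem_two}
Any two of $\kh(0,-1)$, $\kh$ and $\ka_Q$ generate the same subcategory.
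\end{lem}

\begin{proof}
Let $\sH'(G)$ be the cocone of $\sH(G)\to\RHom(A,G)\otimes j_*\ks$. It lies in $\kh$, because $j_*\ks$ does. For $G=A$ the map is an isomorphism on cohomology in degree two, so $\sH'(A)=j_*\ks[-1]$. It follows that the objects $\sH'(G)$ generate $\kh$. By \eqref{eq_restr} and the octahedral axiom there are triangles
\[
\sH(G)(0,-1)\to\sH'(G)\to j_*q^*\sH_Y(G),
\]
and the claim follows.
\end{proof}

\subsection{A vanishing on the Pfaffian}

\begin{lem}\label{lem_koszul}
We have $\ko_Q(1,0)=q^*\ko_Y(1)$. The bundle $\ko_Q(-1,-1)$ and the restrictions to $Q$ of all objects of $\kh(-1,0)$ are acyclic.
\end{lem}

\begin{proof}
Write $S=\Gr(2,V_6)\cap\PP(V_9)$ with $V_9\subset\wedge^2V_6$ general. The flipping contraction of $\Sigma_1$ is given by $\eta\mapsto\eta\wedge\eta$ \cite[Theorem 2.10]{Zul}. Put $\PP^5=\PP(V_9^\perp)$ and
\begin{align*}
Q_1&=\{(\eta,U)\in\PP(V_9)\times\Gr(4,V_6):\eta\in\wedge^2U\},\\
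Q_2&=\{(y,U)\in\PP^5\times\Gr(4,V_6):y|_U=0\}.
\end{align*}
Both are smooth by Bertini's theorem. The first is the strict transform in $\Sigma_1$ of the Pfaffian cubic. It has class $3h-2E$, so it is the strict transform of the rigid divisor $Q$. The second is a bundle of Lagrangian Grassmannians over the Pfaffian cubic fourfold in $\PP^5$.

The varieties $Q_2$ and $Q_1$ are the projectivized kernels of the map $V_9^\perp\otimes\ko\to\wedge^2U^\vee$ of rank six bundles on $\Gr(4,V_6)$ and of its transpose. So they have the same image, and their fibres are lines over $S^{[2]}$ and points elsewhere. Taking determinants on the corank one locus shows that the hyperplane class of $\PP^5$ corresponds to $3\ell-h=\lambda$.

Since $Q_1$ is smooth, $\widetilde Q=\beta^*Q=\alpha^*Q_1-N$ is integral. Hence $P\not\subset Q$, and $Q$ and $Q_2$ are isomorphic in codimension one. The class $\lambda+\ell$ is ample on both, so $Q\simeq Q_2$. This proves the first claim.

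Now $Q\subset\PP^5\times\Gr(4,V_6)$ is the zero locus of a regular section of $\ko(1)\boxtimes\wedge^2U^\vee$. Twist its Koszul complex by $\ko(-1,-1)=\ko(\ell-2\lambda)$. The terms are $\ko(-2-m)\boxtimes(\wedge^m\wedge^2U)(1)$, and the first factor is acyclic for $m\leq3$. For $m=4,5,6$ the second factor is $\mathbb S_{2,1,1}U^\vee(-2)$, $\wedge^2U^\vee(-2)$ and $\ko(-2)$. These are acyclic by Bott's theorem. Hence $\ko_Q(-1,-1)$ is acyclic.

We have $\kh(-1,0)=\kh_0(-1,-1)$. By \eqref{eq_H0} it is enough to prove that $C(-1,-1)|_Q$ is acyclic for $C=L_0$, $C=L_1$ and $C\in\kc_0$. We have just treated $L_0$, and $L_1(-1,-1)=\ko(-2,1)$ is acyclic on the fibres of $q$. For $C=\Phi(e_*\pi^*G)$ the cohomology is an integral functor of $G$, so we may assume $G=\ko_p$. By the projection formula we must compute the cohomology of $\alpha^*\ko_{\pi^{-1}(p)}(\ell-2\lambda)$ on $\widetilde Q$.

Let $W=\wedge^2U/\eta$, a bundle of rank five on $Q_1$. The section $y|_U$ of $\ko(1)\boxtimes W^\vee$ on $\PP^5\times Q_1$ vanishes on the fibre product of $Q_1$ and $Q_2$. The part of this scheme over $S^{[2]}$ has dimension six. So it is an integral local complete intersection of dimension seven, and it equals $\widetilde Q$. Using the Koszul complex as before, we are reduced to the acyclicity of $\wedge^5W(1)$ and $\wedge^4W(1)$ on $\pi^{-1}(p)\cap Q_1=\Gr(2,4)$. There $W$ is an extension of $\ko(-1)$ by two copies of the tautological subbundle $U_2$. Thus $\wedge^5W(1)=\ko(-2)$, and $\wedge^4W(1)=W^\vee(-2)$ is filtered by $\ko(-1)$ and copies of $U_2(-1)$. All of these are acyclic.
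\end{proof}

\subsection{The mutations}
Moving $\kw_3$ to the front of \eqref{eq_first} by the Serre functor, we get
\begin{equation}\label{eq_second}
\D(\Sigma)=\langle\ko(-1,1),\kh,\ko(0,-1),\cK,\kc_{-1},L_{-1},\kw_0,\kw_1,\kw_2\rangle .
\end{equation}

\begin{lem}\label{lem_semi}
The sequence $\kh,\ko,\kh(1,0),\ko(1,0),\kh(2,0),\ko(2,0)$ in $\kt_0$ is semiorthogonal. Moreover $\D(Y)=\langle\ka,\ko_Y,\ko_Y(1),\ko_Y(2)\rangle$.
\end{lem}

\begin{proof}
By \eqref{eq_table}, the components of $\kb(0,1)$, $\kb(1,0)$ and $\kb(2,-1)$ appear in this order in \eqref{eq_first}. So $\RHom(\ko,\kh)=0$, and $\RHom(\kb(k,0),\kb(0,k))=0$ for $k=1,2$. By Lemma~\ref{lem_two}, $\kb$ lies in the category generated by $\kb(0,k)$, $\ky_1$ and $\ky_2$. As $\kb(k,0)\subset\kt_0$, the first claim follows from \eqref{eq_kuz}.

By \eqref{eq_second} the pair $\kh(0,-1),\kh$ is semiorthogonal. By Lemma~\ref{lem_two} and \eqref{eq_kuz} we have $\langle\kh(0,-1),\kh\rangle=\langle\ka_Q,\kh(0,-1)\rangle$. Hence $\ka\simeq\D(S)$ is a nonzero admissible subcategory of $\D(Y)$. The Kuznetsov component $\langle\ko_Y,\ko_Y(1),\ko_Y(2)\rangle^\perp$ is a connected Calabi--Yau category, hence indecomposable \cite{Kuz19}. So it suffices to show that $\ka(-k)$ is acyclic for $k=0,1,2$.

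By \eqref{eq_restr} this amounts to the acyclicity of $\kh(-k,0)|_Q$. For $k=0$ it holds because $\kh$ precedes $\ko$ and $\ko(0,1)$ in \eqref{eq_second}. For $k=1$ it is Lemma~\ref{lem_koszul}. For $k=2$, Serre duality on $Y$ reduces us to $\RHom(\ka_Q(1,0),\ko_Q)=0$. By Lemma~\ref{lem_two} we may replace $\ka_Q(1,0)$ by $\kh(1,-1)$ and $\kh(1,0)$. The first has no maps to $\ko_Q$ by \eqref{eq_kuz}. The second has none by \eqref{eq_table} and the case $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_central}]
Define $\kr_0$ as the right orthogonal in $\kt_0$ of the sequence of Lemma~\ref{lem_semi}. Put $\kv=\langle\kh,\ko(0,-1)\rangle$ and
\[
\ku=\langle\ko(-1,1),\kc_{-1},L_{-1},\ko(-1,2)\rangle=\langle\kw_{-1},\ko(-1,2)\rangle .
\]
We claim that $\RHom(\kv,\ku)=0$. By Serre duality this means that there are no maps to $\kv$ from
\[
\ku(3,-2)=\langle\ko(1,1),\kh(2,0),\ko(2,-1),\ko(2,0)\rangle .
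\]
For $\ko(2,-1)$ this is contained in \eqref{eq_second}. There are no maps from $\kh(2,0)$ or $\ko(2,0)$ to $\kh$, by Lemma~\ref{lem_semi}. The four remaining cases ask for the acyclicity of $\kh(-1,-1)$, which occurs twice, of $\ko(-2,-1)$ and of $\ko(-1,-2)$. Now $\kh(-1,0)$, $\ko(-2,0)$ and $\ko(-1,0)$ are acyclic by Lemma~\ref{lem_semi}. Their restrictions to $Q$, and also $\ko_Q(-1,-1)$, are acyclic by Lemma~\ref{lem_koszul}. The claim follows.

In \eqref{eq_second}, mutate $\cK$ to the left through $\kv$. By the claim we can then exchange $\kv$ with $\langle\kc_{-1},L_{-1},\ko(-1,2)\rangle$. Mutate the image of $\cK$ to the right through these three components, and call the result $\cK'$. The decomposition now starts with $\ku$, which we move to the end:
\[
\D(\Sigma)=\langle\cK',\kv,\kh(0,1),\ko,\kw_1,\kw_2,\ku(3,-2)\rangle .
\]
In a different order, the fourteen components following $\cK'$ are
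\begin{gather*}
\kh,\ \kh(0,1);\qquad \kh(1,0);\qquad \kh(2,-1),\ \kh(2,0);\\
\ko(0,m),\ \ko(1,m),\ \ko(2,m-1)\qquad(m=-1,0,1).
\end{gather*}
By Lemma~\ref{lem_two} they generate the same category as $\kb$, $\kb(1,0)$, $\kb(2,0)$, $\ko_Q(2,-1)$ and
\[
\ky_1'=\langle\ka_Q,\ko_Q,\ko_Q(1,0)\rangle(0,1),\qquad
\langle\ko_Q,\ko_Q(1,0),\ka_Q(2,0),\ko_Q(2,0)\rangle .
\]
By Lemma~\ref{lem_semi} and Serre duality on $Y$, the last category is $\ky_0$, and $\ky_1=\langle\ko_Q(-1,1),\ky_1'\rangle$. On the other hand, moving $\ky_2$ and $\ko_Q(-1,1)$ to the end of \eqref{eq_kuz} gives
\[
\D(\Sigma)=\langle\ky_1',\kr_0,\kb,\kb(1,0),\kb(2,0),\ky_0,\ko_Q(2,-1)\rangle .
\]
Comparing the two decompositions, $\kr_0$ is the right mutation of $\cK'$ through $\ky_1'$.
\end{proof}

\section{Deformation along the semistable family}\label{sec_family}

In this section we deform Theorem~\ref{thm_central} and study moduli spaces in the deformed K3 category. Put $R=\CC[[t]]$ and $R_n=R/t^{n+1}$, and let $\kk$ be an algebraic closure of $\CC((t))$. For objects over $R$, subscripts $n$ and $\kk$ denote base change, and $i$ is the inclusion of the central fibre.

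\subsection{Lifting the decomposition}
Following \cite[Corollary 4.6, Proposition 4.9]{Zul}, take a projective smoothing of $\Sb$ with regular total space. Let $\overline\kf$ over $R$ be its base change of degree two, and put $\kf=\Bl_Y\overline\kf$. The family $\kf$ is semistable and $\kf_0=\Sigma\cup Q'$. Here $Q'\to Y$ is a bundle of smooth quadric fourfolds, and $Q=\Sigma\cap Q'$ is a relative hyperplane section. Since $H^2(\Sb,\ko)=0$, the class $\lambda$ extends to a line bundle $\ko(1)$ on $\overline\kf$.

\begin{rmk}
Here is a direct proof that such a smoothing exists, over an algebraic curve. The sheaf $T^1$ of $\Sb$ is a line bundle on $Y$. The divisor $Q$ is defined by a nondegenerate form $\Sym^2V\to T^1$ on a bundle $V$ of rank five, so $2c_1(V)=5c_1(T^1)$. Adjunction, \eqref{eq_table} and Lemma~\ref{lem_koszul} give $c_1(V)=c_1(T^1)$. Hence $T^1=\ko_Y$. The local model shows that the tangent sheaf $T^0$ is the derived pushforward of $T_\Sigma(-\log Q)$. Since $\ko_Q(Q)$ is acyclic and $-K_\Sigma=\lambda+2\ell$ is ample, $H^2(T^0)=H^2(T_\Sigma)=0$. So $\Sb$ is unobstructed and has a deformation inducing a generator of $T^1$.
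\end{rmk}

As $Y$ is simply connected and has trivial Brauer group, there is a relative spinor bundle $\ks'$ on $Q'$. The collection
\[
\ko(-3),\ \ko(-2),\ \ks'(-1),\ko(-1),\ \ks',\ko
\]
gives a Lefschetz decomposition of $\D(Q')$ over $Y$. Its two largest blocks agree up to twist, and it induces the decomposition of $\D(Q)$ used in \eqref{eq_kuz}. In this situation Kuznetsov's theorem \cite[\S3]{Kuz22} says the following. The category
\[
\kt=\{G\in\D(\kf): G|_{Q'_y}\in\langle\ks',\ko\rangle\text{ for all }y\in Y\}
\]
is smooth and proper over $R$, we have $\kt_\kk=\D(\kf_\kk)$, and restriction to $\Sigma$ identifies its central fibre with $\kt_0$.

Write $\kt$ as the category of perfect modules over a smooth and proper dg $R$-algebra. A module over such an algebra is perfect as soon as it is perfect over $R$. Hence:
\begin{equation}\label{eq_complete}
\text{a derived $t$-complete module $G$ with $i^*G\in\kt_0$ lies in $\kt$.}
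\end{equation}
The next lemma is known for smooth families of varieties \cite{BOR}.

\begin{lem}\label{lem_lift}
Every semiorthogonal decomposition of $\kt_0$ lifts to an $R$-linear decomposition of $\kt$. An object lies in a lifted component if and only if its central fibre lies in the given one.
\end{lem}

\begin{proof}
It is enough to treat $\kt_0=\langle\kt_0',\kt_0''\rangle$. Semiorthogonality of the lifts follows from Nakayama's lemma. Let $G\in\kt$. In the category of all modules there is a triangle $G''\to G\to G'$, where $G''$ lies in the localizing subcategory generated by the compact objects $i_*\kt_0''$, and $G'$ is right orthogonal to these.

Since $i^*i_*C$ is an extension of $C$ by $C[1]$, the object $i^*G''$ lies in the localizing subcategory generated by $\kt_0''$. Since $i^!=i^*[-1]$, the object $i^*G'$ is right orthogonal to $\kt_0''$. So $i^*G''$ and $i^*G'$ are the components of $G_0$. By \eqref{eq_complete}, the $t$-completion of the triangle is the required decomposition of $G$.
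\end{proof}

Applying this to Theorem~\ref{thm_central} we obtain
\begin{equation}\label{eq_sodR}
\kt=\langle\kr,\ \kd,\ko,\ \kd(1),\ko(1),\ \kd(2),\ko(2)\rangle .
\end{equation}
From now on we identify $\kd_0=\kh$ with $\D(S)$. The Hochschild complexes of $\kd$ over $R$ are perfect, and so is the complex of natural transformations from $[2]$ to the relative Serre functor. Their central fibres sit in even degrees, so their cohomology is free. In particular the isomorphism between $[2]$ and the Serre functor of $\D(S)$ lifts, and $\kd_\kk$ is a K3 category.

\subsection{Two moduli spaces}
We will use the semiregularity theorem in the following form.

\begin{thm}[{\cite{BF03,Pri}, \cite[\S6]{BF08}}]\label{thm_sr}
Let $Z$ be smooth and proper over $R_{n+1}$. Let $\kq$ be a perfect complex on $Z_n$, and $\mathrm{ob}\in\Ext^2(\kq_0,\kq_0)$ the obstruction to lifting it to $Z$. Up to a nonzero constant, the image in $H^{2p}_{\rm dR}(Z/R_{n+1})/\Fil^p$ of the horizontal extension of $\ch_p(\kq_0)$ is $t^{n+1}s_{p-1}(\mathrm{ob})$. Here $s_{p-1}\colon\Ext^2(\kq_0,\kq_0)\to H^{p+1}(\Omega^{p-1}_{Z_0})$ is the semiregularity map. The total semiregularity map $\Ext^*(\kq_0,\kq_0)\to\HH_{-*}(Z_0)$ sends the identity to $\ch(\kq_0)$ and is linear over $\HH^*(Z_0)$.
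\end{thm}

The chamber of stability conditions defining $M$ meets the ray with $B$-field $-H/2$, along which the imaginary part of the central charge is proportional to $(\bv,-)$ \cite[\S3.4]{FMOS1}. Choose $\sigma$ in this chamber, close to the ray and generic for $\bw$. Put $X_0=M=M_\sigma(\bv)$ and $K_0=M_\sigma(\bw)$. By Bayer--Macr\`i positivity \cite{BM}, one of the classes $\pm\vartheta(\bv)$ is nef and big on $K_0$.

Let $\mathfrak M$ be the algebraic space over $R$ of simple objects of $\kd$ without negative self-extensions \cite{Lie}. Both $X_0$ and $K_0$ are open in $\mathfrak M_0$. Denote by $\widehat X$ and $\widehat K$ the formal completions of $\mathfrak M$ along them.

\begin{lem}\label{lem_period}
Let $\bu\in\{\bv,\bw\}$ and $Z_0=M_\sigma(\bu)$. Suppose that one object of $Z_0$ lifts to $\kd$. Then $\widehat Z$ is smooth over $R$. Let $\omega\in\bu^\perp\otimes R$ be its period, so that $\vartheta(\omega)$ generates $\Fil^2H^2_{\rm dR}$ in the Gauss--Manin trivialization. Then:
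\begin{enumerate}
\item if $G$ is an object of $\kd$, or of its base change to a finite extension of $R$, then $(v(G_0),\omega)=0$;
\item every stable object of $\D(S)$ whose Mukai vector is orthogonal to $\omega$ lifts to $\kd$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Z_n$ is smooth over $R_n$. \'Etale locally, choose a smooth lift to $R_{n+1}$. The obstruction to extending the universal family is a section of its relative $\Ext^2$, which is $\ko_{Z_0}$ by Serre duality. Any two local lifts are isomorphic, so these sections glue to a constant function. The constant vanishes because one object lifts. So the local lifts map to $Z_{n+1}$. They are flat and the maps are \'etale modulo $t$, hence \'etale. Thus $Z_{n+1}$ is smooth.

Let $\kg$ be a quasi-universal family on $\widehat Z$, that is, the twisted universal family tensored with an oppositely twisted perfect complex of nonzero rank. For the latter we can take the complex of maps from the universal family to the given lifted object. The map
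\[
\mu\colon H^*(S)\to H^2(Z_0),\qquad \mu(y)=c_1(\cHom(\kg_0,y)),
\]
equals $r\vartheta$ on $\bu^\perp$, for some $r\neq0$. If $y$ is the class of a central fibre, then $\mu(y)$ lifts as a line bundle, so it is orthogonal to $\vartheta(\omega)$. This applies to $y=\bu$. Hence
\begin{equation}\label{eq_mu}
(\mu(y),\vartheta(\omega))=r\,(y,\omega)\qquad\text{for all }y\in H^*(S),
\end{equation}
and (1) follows.

Let $G_0$ be as in (2), and let $G_n$ be a lift over $R_n$ with obstruction $\mathrm{ob}$. By \eqref{eq_mu} and Theorem~\ref{thm_sr} for $p=1$, the obstruction of $\cHom(\kg,G_n)$ has trace zero in $H^2(\ko_{Z_0})$. By functoriality of Hochschild homology and its compatibility with cohomological transforms \cite{MS}, this trace is the image of $\mathrm{ob}$ under
\[
\Ext^2(G_0,G_0)\xrightarrow{\ \sim\ }\HH_{-2}(S)=H^{0,2}(S)\xrightarrow{\ \mu\ }H^{0,2}(Z_0).
\]
This composition is injective, so $\mathrm{ob}=0$. We conclude by \eqref{eq_complete}.
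\end{proof}

\begin{prop}\label{prop_periods}
Both $\widehat X$ and $\widehat K$ are smooth over $R$. Their periods have the form $x+c\,\ba$, with $x\in T\otimes R$ and $0\neq c\in tR$.
\end{prop}

\begin{proof}
Take a section of $\kf$ through a point $z\in\Sigma\setminus Q$. Its structure sheaf lies in $\kt$. Its image under the left adjoint of $\kd\subset\kt$ is a lift of $\ke_z[8]$, because $\RHom(\ko_z,\sH(G))=\RHom(\ke_z,G)[-8]$. So Lemma~\ref{lem_period} applies to $\widehat X$; let $\omega$ be the period.

Apply the same adjoint to the class $(1-[\ko(-1)])^7$, and let $u$ be the Mukai vector of the central fibre. For $G$ with $v(G)\in\bv^\perp$ we have $(u,v(G))=\pm\lambda^7\cdot c_1(\sH(G))$. By \eqref{eq_c1} this is $\pm2\lambda^7Q=0$ for $\ba$, and $\pm\lambda^8\neq0$ for $\bw$. So $u$ is a combination of $\bv$ and $\bw$ that involves $\bw$. As $(u,\omega)=0$, we get $(\bw,\omega)=0$. Hence the objects of $K_0$ lift, and Lemma~\ref{lem_period} applies to $\widehat K$ as well. Both periods are orthogonal to $\bv$ and $\bw$, so they have the form $x+c\,\ba$ with $c(0)=0$.

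If $c=0$ for one of them, then $A$ lifts to an object $\widetilde A\in\kd$. By Lemma~\ref{lem_restr}, the image of its support in $\overline\kf$ meets the central fibre inside $Y$. So $\widetilde A_\kk$ is supported in dimension at most four on a smooth eightfold. Riemann--Roch gives $\chi(\widetilde A_\kk(1),\widetilde A_\kk)=\chi(\widetilde A_\kk,\widetilde A_\kk)=2$, which contradicts \eqref{eq_sodR}.
\end{proof}

\begin{prop}\label{prop_alg}
The formal schemes $\widehat X$ and $\widehat K$ are the completions of smooth proper algebraic spaces $\mathfrak X$ and $\mathfrak K$ over $R$, which are open in $\mathfrak M$. Their generic fibres are polarized by $\vartheta(\bw)$ and $\pm\vartheta(\bv)$. Moreover $\kf_\kk$ is the Fano eightfold of $(\mathfrak X_\kk,\vartheta(\bw))$.
\end{prop}

\begin{proof}
Let $Z_0$ be $X_0$ or $K_0$, with its nef and big class $L$. Over the Kuranishi space of $(Z_0,L)$, a multiple of $L$ defines a modification of the universal family onto a flat projective family. A curve contracted in a nearby fibre is homologous to a cycle in a fibre of the central contraction. So it is orthogonal to $L$ and to $\vartheta(T)$, and its class is proportional to $\vartheta(\ba)$. Thus the modification is an isomorphism outside the divisor where $\vartheta(\ba)$ is a Hodge class. By Proposition~\ref{prop_periods} our arc is not contained in this divisor. Hence $\widehat Z$ is a formal modification of the completion of a projective $R$-scheme $\overline{\mathfrak Z}$ along its central fibre. By Artin's theorem on the existence of dilatations \cite[Theorem 3.2]{Art}, it comes from a proper algebraic space $\mathfrak Z$ with the same generic fibre as $\overline{\mathfrak Z}$.

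The universal family algebraizes by Grothendieck's existence theorem. The resulting map $\mathfrak Z\to\mathfrak M$ is \'etale along the central fibre, hence everywhere. It is injective. Indeed, an isomorphism between the generic fibres of two objects with stable central fibres of the same phase can be scaled to be nonzero on the central fibre, and is then an isomorphism.

For the last claim, note that $\overline{\mathfrak X}$ is a deformation of $(\overline M,\lambda)$. So it carries an involution lifting that of $\overline M$ \cite[Proposition 2.1, Corollary 2.2]{FMOS1}. Let $\overline\kf{}'\subset\overline{\mathfrak X}$ be the closure of the Fano component of the generic fixed locus. Its central fibre is supported on $\Sb$ \cite[\S4.1]{Zul}, and it is smooth over $R$ along $\Sigma^\circ=\Sigma\setminus Q$. Since $\Sb$ is normal, Hironaka's lemma gives $\overline\kf{}'_0=\Sb$, as in \cite[Lemma 4.3]{Zul}.

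Thus $\overline\kf{}'_n$ gives a flat deformation of the closed subvariety $\Sigma^\circ\subset M\setminus\Delta$ inside $X_n\setminus\Delta$. A second one comes from $\overline\kf_n$. Indeed, projecting structure sheaves of points to $\kd$ in families defines a map $\overline\kf_n\setminus Y\to X_n\setminus\Delta$ that lifts the inclusion. These two deformations coincide. The reason is that $\Sigma^\circ$ is Lagrangian and $H^0(\Sigma^\circ,\Omega^1)=H^0(\Sigma,\Omega^1)=0$, by the extension theorem for canonical singularities \cite{GKKP}. As $\Sb$ is normal and $Y$ has codimension four, we get compatible isomorphisms $\overline\kf_n\simeq\overline\kf{}'_n$. Hence $\overline\kf\simeq\overline\kf{}'$.
\end{proof}

\subsection{Stability}
The deformation of stability conditions over a complete base is the subject of work of Li, Macr\`i, Perry, Stellari and Zhao; see the discussion in \cite[\S12]{LM}. In our case Langton's method of elementary modifications gives a short argument.

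\begin{prop}\label{prop_stab}
There is a stability condition on $\kd_\kk$ for which $\mathfrak X_\kk$ and $\mathfrak K_\kk$ are the moduli spaces of semistable objects of classes $\bv$ and $\bw$. All these objects are stable.
\end{prop}

\begin{proof}
A \emph{model} of an object of $\kd_\kk$ is an extension $G\in\kd_{R'}$, where $R'=\CC[[t^{1/d}]]$ for some $d$. Models exist: extend the object to a bounded coherent complex on $\kf_{R'}$ and take the associated module over $\kd_{R'}$, which is perfect over $R'$. By Lemma~\ref{lem_period} and Proposition~\ref{prop_periods}, $v(G_0)\in\QQ\bv+\QQ\bw$. So $v(G_0)$ is determined by Euler pairings on the generic fibre, and does not depend on the model.

Define the central charge of $G_\kk$ to be that of $G_0$. Call an object semistable of phase $\phi$ if it has a model whose central fibre is $\sigma$-semistable of phase $\phi$. The support property is inherited from $\sigma$, and the vanishing of maps follows from semicontinuity. It remains to construct Harder--Narasimhan filtrations.

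The masses of objects of $\D(S)$ form a discrete set. Choose a model $G$ for which $G_0$ has minimal mass. Let $C\to G_0\to C'$ be the triangle given by the Harder--Narasimhan factor $C$ of highest phase, which we normalize to be $1$. The cocone $G^{1}$ of $G\to i_*C'$ is another model, and there is a triangle $C'\to G^1_0\to C$.

This triangle splits. To see this, take cohomology with respect to the heart of phases $(0,1]$:
\[
0\to H^0(C')\to H^0(G^1_0)\to C\xrightarrow{\ \partial\ }H^1(C')\to H^1(G_0^1)\to0 .
\]
The Harder--Narasimhan polygon of $H^0(G_0^1)$ is contained in that of $H^0(C')\oplus\ker\partial$, and the image of $\partial$ has phase $1$. So minimality of the mass forces $\partial=0$ and equality of the two polygons. Then $H^0(G_0^1)$ has a subobject of phase $1$ with the same central charge as $C$. It meets $H^0(C')$ trivially, so it maps isomorphically to $C$.

We can therefore repeat the construction with a retraction $G_0^1\to C'$, and so on. We get a tower $\dots\to G^2\to G^1\to G$ whose central fibres form a system pro-isomorphic to $C$. By \eqref{eq_complete} over $R'$, its homotopy limit is an object of $\kd_{R'}$ with central fibre $C$. The cone of its map to $G$ has central fibre $C'$. By induction on the minimal mass, the generic fibre of this cone has a Harder--Narasimhan filtration. Its phases are smaller than $1$ by semicontinuity. This gives the filtration of $G_\kk$.

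By definition, the semistable objects of class $\bv$ or $\bw$ are the generic fibres of the $R'$-points of $\mathfrak X$ or $\mathfrak K$. They are stable because $\sigma$ is generic for both classes.
\end{proof}

\section{The hyperk\"ahler component}\label{sec_hk}

In this section we identify the first component of \eqref{eq_sodR}.

\begin{thm}\label{thm_hk}
There is an $R$-linear equivalence $\D(\mathfrak K)\simeq\kr$.
\end{thm}

We work in rational topological $K$-theory, which for $S$ we identify with cohomology by the Mukai vector. The sign $\equiv$ denotes congruence modulo Hodge classes. Put $T'=T\oplus\QQ\ba$. Let $\Theta\colon\D(S)\to\D(S^{[2]})$ be the transform whose kernel is the universal ideal.

\subsection{Autoequivalences of the Hilbert square}

\begin{lem}\label{lem_auto}
For every autoequivalence $\phi$ of $\D(S)$ there is an autoequivalence of $\D(S^{[2]})$ which, modulo Hodge classes, sends $\Theta(x)\Theta(y)$ to $\Theta(\phi x)\Theta(\phi y)$ for all $x\in T$ and $y\in H^*(S,\QQ)$.
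\end{lem}

\begin{proof}
Let $b\colon\widetilde S\to S^2$ be the blowup of the diagonal $d\colon S\to S^2$, with exceptional divisor $\Lambda$. Let $f\colon\widetilde S\to S^{[2]}$ be the double cover, and $\kn$ the line bundle with $f_*\ko=\ko\oplus\kn$, so that $f^*\kn=\ko(-\Lambda)$. The McKay correspondence says that $f_*^{\mathfrak S_2}b^*$ is an equivalence from $\D_{\mathfrak S_2}(S^2)$ to $\D(S^{[2]})$; see \cite{Kru}. It sends $\Ind(x\boxtimes y)$ and $d_*x$ to
\[
\{x,y\}=f_*b^*(x\boxtimes y)\qquad\text{and}\qquad \epsilon(x)=f_*(\ko_\Lambda\otimes x).
\]
Through it, $\phi\boxtimes\phi$ induces an autoequivalence $\phi^{[2]}$ of $\D(S^{[2]})$, which sends $\{x,y\}$ to $\{\phi x,\phi y\}$ \cite{Plo}.

Write $1=[\ko_S]$, let $x\in T$, and let $y$ have rank $r$. Then $\chi(x)=0$ and $xy\equiv rx$. Hence
\[
\{x,y\}\kn=\{x,y\}-\epsilon(xy)\equiv\{x,y\}-r\,\epsilon(x).
\]
We have $\Theta(y)=\chi(y)-\{y,1\}$ and $f^*\{y,1\}=b^*(y\boxtimes1)+b^*(1\boxtimes y)f^*\kn$. So the projection formula gives
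\[
\Theta(x)\Theta(y)\equiv\{x,y\}\kn+(r-\chi(y))\{x,1\}.
\]

Let $\tau$ be the spherical twist in $\ko_S$. The kernel of $\tau\boxtimes\tau$ is filtered by the kernels of three functors: the identity, $G\mapsto\Ind(\mathrm{pr}_{1*}G\boxtimes\ko)[1]$, and a functor that factors through $\RG$. Therefore
\[
\tau^{[2]}\{x,y\}=\{x,y\}-\chi(y)\{x,1\},\qquad \tau^{[2]}\epsilon(x)=\epsilon(x)-\{x,1\}.
\]
Together these formulas show that $\Xi=\tau^{[2]}\circ(-\otimes\kn)$ satisfies $\Xi\{x,y\}\equiv\Theta(x)\Theta(y)$. The required autoequivalence is $\Xi\circ\phi^{[2]}\circ\Xi^{-1}$.
\end{proof}

\subsection{The equivalence on the central fibre}
We view objects of $\kt_0$ as perfect complexes on $\kf_0$. Given an equivalence $\sP\colon\D(Z)\to\kr_0$, define a Fourier--Mukai functor $\gamma\colon\D(S\times S)\to\D(Z)$ by
\begin{equation}\label{eq_gamma}
\RHom(\gamma(G\boxtimes G'),C)=\RHom_{\kf_0}(\sH(G)\otimes\sH(G')\otimes\ko(1),\sP(C)).
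\end{equation}
We write $\gamma(y,y')$ for the induced symmetric bilinear map on $K$-theory.

\begin{prop}\label{prop_P0}
There is an equivalence $\sP\colon\D(K_0)\to\kr_0$ such that
\[
\ch\gamma(x,y)\equiv\vartheta(x)\vartheta(y)\qquad\text{for all }x\in T,\ y\in T'.
\]
\end{prop}

\begin{proof}
We first compute $\gamma$ for the equivalence $\sP\colon\D(S^{[2]})\to\kr_0$ of Theorem~\ref{thm_central}. Modulo Hodge classes, $\gamma(x,y)$ is determined by its Euler pairings with the classes $\nu$ in the sum of the nontrivial representations of the Hodge group. Put $\kappa=\sH(x)\sH(y)[\ko(1)]$. By \eqref{eq_gamma} such a pairing equals
\[
\chi_\Sigma(\kappa,\sP\nu)+\chi_{Q'}(\kappa,\sP\nu\otimes\ko(-Q)).
\]
Since $(x,\ba)=0$, the triangle \eqref{eq_restr} shows that the restrictions of $\sH(x)$ to $Q$ and to $Q'$ are pulled back from $Y$. So $\kappa$ restricts to a combination, over $Y$, of $\ko$ and the spinor bundle. Hence the second term vanishes, and $\kappa$ pairs trivially with the classes of $\ky_1$.

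The mutations are given by algebraic kernels, so they commute with the Hodge group. Hence $\sP\nu$ differs from the class of $\rho^*\nu\otimes\ko_\rho(-1)$ by a class of $\ky_1$ and by $\sH(x')+\sH(x'')(-1,2)$, with $x',x''\in T$. These two terms also pair trivially with $\kappa$. For $y\in T$ this is because $\mathrm{SO}(T)$ has no invariants in $T^{\otimes3}$. For $y=\ba$ we have $\sH(\ba)=[j_*\ks]$, and on $Q$ the three classes coming from $T$ are pulled back from $Y$. The pairings then vanish because $\ks^\vee(-1)$ and $\ks^\vee(-3)$ are acyclic on $Q_y$.

We are left with a pairing on $P$. By Lemma~\ref{lem_univ}, $\sH(G)|_P$ has a piece of degree $0$ and a piece of degree $-1$. The latter is $\Theta(G(H))[-1]$ up to a line bundle. So $\kappa|_P$ has pieces of degrees $-1$, $0$ and $1$, and only the first pairs with $\ko_\rho(-1)$. After twisting $\sP$ by a line bundle we get
\begin{equation}\label{eq_gamma1}
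\gamma(x,y)\equiv\Theta(xe^H)\Theta(ye^H).
\end{equation}

Next we show that $K_0\simeq S^{[2]}$. The isotropic vector $(7,-2H,4)$ has pairing $-1$ with $\bw$, so it defines a Fourier--Mukai partner of $S$. The only such partner is $S$ itself \cite{Ogu}. Hence an autoequivalence of $\D(S)$ sends $\bw$ to $\bw'=(1,0,-1)$, and $K_0$ is birational to $S^{[2]}$ by the Torelli theorem. A flopping wall of $S^{[2]}$ would give a class of square $-10$ and divisibility two \cite{BM}, that is, an integral solution of $m^2-28n^2=5$. There is none modulo $7$. So $K_0\simeq S^{[2]}$, and we fix such an isomorphism.

It gives a Hodge isometry $g\colon\bw^\perp\to\bw'^\perp$ with $\vartheta(y)=c_1(\Theta(gy))$. The discriminant group has order two, so $g$ extends to the Mukai lattice with either choice of $g(\bw)=\pm\bw'$. One of the extensions preserves the orientation, and is therefore induced by an autoequivalence \cite[Chapter 10]{Huy}. By Lemma~\ref{lem_auto} and \eqref{eq_gamma1}, we can change $\sP$ so that $\gamma(x,y)\equiv\Theta(gx)\Theta(gy)$.

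Finally, for $y\in\bw'^\perp$ the class $\Theta(y)$ has rank zero and $\ch_2\Theta(y)=\frac12c_1(\kn)\,c_1(\Theta(y))$. Indeed $\bw'^\perp$ is spanned by $[\ko_S]$ and $H^2(S)$. We have $\Theta(1)=1-[\kn]$, and for $y\in H^2(S)$ the formula is Riemann--Roch for $f$. As $H^8(S^{[2]})$ consists of Hodge classes,
\[
\ch\big(\Theta(gx)\Theta(gy)\kn^{-1}\big)\equiv\vartheta(x)\vartheta(y).
\]
A last twist of $\sP$ by a line bundle finishes the proof.
\end{proof}

\subsection{Vanishing of the obstructions}

\begin{proof}[Proof of Theorem~\ref{thm_hk}]
Let $\sP$ be as in Proposition~\ref{prop_P0}, and let $\omega=x+c\,\ba$ be the period of $\widehat K$. The bilinear map $\ch\gamma(y,y')-\vartheta(y)\vartheta(y')$ on $T'$ takes values in Hodge classes and commutes with $\mathrm{SO}(T)$. So it vanishes on $T\times\QQ\ba$, and on $T\times T$ it is the Mukai form times a fixed class. Since $\omega$ is isotropic, $(x,x)=2c^2$. Hence
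\begin{equation}\label{eq_z}
\ch\gamma(\omega,\omega)=\vartheta(\omega)^2+c^2\sum_m b_m
\end{equation}
for some constant Hodge classes $b_m\in H^{2m}(K_0)$.

Suppose that the kernel $\kp_0$ of $\sP$ lifts to a perfect complex $\kp_n$ on $K_n\times_{R_n}\kf_n$. The obstruction to lifting it further is a class
\[
o\in\Ext^2(\kp_0,\kp_0)=\HH^2(K_0),
\]
where the equality holds because $\sP$ is fully faithful. Let $\kg$ be the quasi-universal family on $\widehat K$. On the triple product $K_n^3$ over $R_n$ consider the perfect complex
\[
\kq=\cHom_{\kf}\big(\mathrm{pr}_1^*\kg\otimes\mathrm{pr}_2^*\kg\otimes\ko(1),\ \mathrm{pr}_3^*\kp_n\big),
\]
where the subscript indicates pushforward along $\kf$. Everything here except $\kp_n$ is defined over $R$. So the obstruction to lifting $\kq$ is the class $o$, acting on $\kq_0$ through the third factor.

Take the K\"unneth component of $\ch(\kq_0)$ in $H^2\otimes H^2\otimes H^{2m}$, and pair its first two factors with $\vartheta(\omega)$. By \eqref{eq_gamma} and \eqref{eq_mu}, the result is $\pm r^2$ times the part of degree $2m$ of \eqref{eq_z}. This contraction preserves the Hodge filtration, since $\vartheta(\omega)$ is orthogonal to $\Fil^1H^2$.

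Let $\zeta_m\in H^{m+1,m-1}(K_0)$ be the components of $o\cap\vartheta(\omega_0)^2\in\HH_2(K_0)$. We apply Theorem~\ref{thm_sr} to $\kq$, with $p=m+2$. By linearity over Hochschild cohomology, and because $c(0)=0$, the contraction of the semiregularity class is $\pm r^2\zeta_m$. Since $\vartheta(\omega)^2\in\Fil^4$, we obtain, up to a nonzero constant,
\[
c^2b_m=t^{n+1}\zeta_m\qquad\text{in }H^{2m}_{\rm dR}(K_{n+1}/R_{n+1})/\Fil^{m+2}.
\]
If $b_m=0$, this gives $\zeta_m=0$. If $b_m\neq0$, pass to the quotient by $\Fil^{m+1}$. There the right hand side vanishes, while $b_m$ is nonzero modulo $t$ because it has type $(m,m)$. So $c^2=0$ in $R_{n+1}$, and again $\zeta_m=0$.

Thus $o\cap\vartheta(\omega_0)^2=0$. The form $\vartheta(\omega_0)^2$ trivializes the canonical bundle, so cap product with it is an isomorphism $\HH^2(K_0)\to\HH_2(K_0)$. Hence $o=0$.

By induction and Grothendieck's existence theorem \cite{Lie}, $\kp_0$ lifts to $\mathfrak K\times_R\kf$. By Lemma~\ref{lem_lift} the lift defines a functor $\D(\mathfrak K)\to\kr$. Both categories are smooth and proper over $R$, so the functor has an adjoint compatible with base change. The unit and the counit are isomorphisms modulo $t$, hence isomorphisms.
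\end{proof}

\section{The general eightfold and Hodge structures}\label{sec_end}

In this section we pass from the field $\kk$ to complex varieties and prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
All three statements hold for $\mathfrak X_\kk$, by \eqref{eq_sodR}, Propositions~\ref{prop_alg} and~\ref{prop_stab}, and Theorem~\ref{thm_hk}. The polarization of $\mathfrak K_\kk$ has divisibility two because $(\bv+\bw)/2$ is integral.

Let $k_0\subset\CC$ be a countable algebraically closed field over which the moduli space of the pairs $(X,\lambda)$, its period map and the Heegner divisor orthogonal to $\ba$ are defined. As $S$ is very general, the period of $(M,\lambda)$ is a generic point of this divisor over $k_0$. The period of $\mathfrak X_\kk$ specializes to it, and does not lie in the divisor by Proposition~\ref{prop_periods}. So $\mathfrak X_\kk$ is a geometric generic point of the moduli space over $k_0$.

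Every very general complex pair $(X,\lambda)$ is therefore obtained from $\mathfrak X_\kk$ by an isomorphism of fields $\kk\simeq\CC$. This proves (3). Statements (1) and (2) involve finitely many varieties, kernels, universal families and isomorphisms between them. These spread out over a $k_0$-variety dominating the moduli space, and the image of this variety contains a dense open subset.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_hodge}]
Assume first that $(X,\lambda)$ is very general. The decomposition of $\D(F)$ induces one of $H^*(F,\QQ)$, in which each copy of $\kd$ contributes $24$ dimensions. The correspondence defined by $\cHom(\kg,\kg)$ on $K\times K$ factors through this summand. It has rank $24$, since this is so on $K_0\times K_0$. Hence $H^*(F,\QQ)$ is spanned by images of $H^*(K,\QQ)$ under algebraic correspondences. In the same way, the complex of maps between the two quasi-universal families gives an algebraic class in $H^2(X)\otimes H^2(K)$ that is nondegenerate on the primitive parts.

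The standard conjectures hold for $X$ and $K$ \cite{CM}, hence for $F$ \cite{Ara}. So the homological motives generated by these varieties form a semisimple category, in which $\mathfrak t\simeq H^2(K)_{\rm prim}$. Since $H^4(K)=\Sym^2H^2(K)$, the motive of $F$ is a sum of Tate twists of three simple motives: $\QQ$, $\mathfrak t$, and the traceless part of $\Sym^2\mathfrak t$. Their Hodge numbers are $(1)$, $(1,20,1)$ and $(1,20,210,20,1)$. The multiplicities in each degree are then determined by \eqref{eq_hodge}, and they are as stated.

For arbitrary $(X,\lambda)$, take a family over a smooth curve containing it and a very general pair. After a finite base change the cycles extend over the curve. Their classes are locally constant, so they induce isomorphisms on every fibre.

The Hodge classes of $\mathfrak t$ are algebraic by the Lefschetz $(1,1)$ theorem. With hard Lefschetz, this gives the Hodge conjecture for $F$ outside degree eight. Under the last hypothesis, the Hodge classes of $\Sym^2\mathfrak t$ are spanned by products of divisor classes and by the dual of the Beauville--Bogomolov form. The latter is algebraic by \cite{CM}.
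\end{proof}

\end{document}
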